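\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{example}[Thm]{Example}
\newtheorem{remark}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Newt}{\operatorname{Newt}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ad}{\operatorname{ad}}

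\begin{document}

\title{\bf Newton polytopes of $q$-characters and\\ the primality conjecture of Early and Li}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Early and Li conjectured that the facets of Minkowski sums of Newton polytopes of truncated
$q$-characters give rise to prime modules. We prove this for every untwisted quantum affine
algebra $U_q(\hg)$. Conversely, every real prime module which is not frozen comes from such a
facet. The second half of their conjecture, that their recursion produces all prime modules,
fails as soon as there is a non-real simple module. The main tool is a reciprocity law for the
Newton polytopes of two arbitrary simple modules.
\end{abstract}

\setcounter{tocdepth}{1}
{\footnotesize \tableofcontents}

\section{Introduction}

Fix a complex simple Lie algebra $\g$ and a number $q\in\C^*$ of infinite order. A non-trivial
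simple finite-dimensional module over the untwisted quantum affine algebra $U_q(\hg)$ is
\emph{prime} if it is not a tensor product of two non-trivial modules. Every simple module is a
tensor product of prime ones. For $\g=\mathfrak{sl}_2$ the prime modules are the
Kirillov-Reshetikhin modules \cite{CP}, and for no other $\g$ is a complete list known.

Cluster algebras provide many prime modules, namely those whose classes are cluster variables
\cite{HL1,Q,KKOP}. All of these are \emph{real}, which means that their tensor square is simple.
Non-real simple modules exist \cite{Le}, and mutations cannot detect them.

Early and Li \cite{EL} have proposed a polyhedral construction which sees both kinds of modules.
One adds up the Newton polytopes of the truncated $q$-characters of the Kirillov-Reshetikhin
modules, reads each facet normal of the sum as the $g$-vector of a simple module, and starts again
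with the new modules. They conjectured that every module obtained in this way is prime, and that
every prime module of the category is eventually obtained (Conjecture~\ref{conj}).

Habib, Kus, Li and Prze\'zdziecki \cite{HKLP} have recently proved this conjecture when $\g$ is
simply laced and the category has finite cluster type. They also verified primality for the first
two steps of the recursion in two categories of infinite cluster type, attached to $A_2$ and $D_4$.
In finite cluster type every facet normal is the $g$-vector of a cluster variable. This is no
longer so in general, and one needs an argument valid for all simple modules.

Our first main result (Theorem~\ref{thm1}) gives the primality statement for every $\g$, every
truncation and every step of the recursion. In fact it holds for the Minkowski sum attached to any
finite family of simple modules. Our second main result (Theorem~\ref{thm2}) is a converse: every
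non-frozen real prime module comes from a facet of such a sum. So facets do characterize primality
among real modules. On the other hand, the recursion misses a prime module whenever the category
contains a non-real simple module (Proposition~\ref{prop-fail}). This settles both halves of the
conjecture.

A simple module plays two roles in this construction. It provides a polytope, and through its
$g$-vector it provides a linear form on the polytopes of the other modules. A tensor factorization
is easy to read in the first role, where it gives a Minkowski sum, whereas a facet concerns the
second. We pass from one to the other by a reciprocity law (Theorem~\ref{thm-rec}), obtained by
computing the order of a pole of an $R$-matrix in two ways. For non-real modules the two
computations only give asymptotic information. To make it exact we show that the polytope of
$L(m^n)$ is $n$ times that of $L(m)$ (Theorem~\ref{thm-hom}). This comes from a Frobenius splitting
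and from a highest weight theory for arbitrary monomial orders (Theorem~\ref{thm-top}).

These intermediate results have relatives in cluster theory. Theorems~\ref{thm-top}
and~\ref{thm-rec} are counterparts, for simple modules, of the valuative independence and the
reciprocity of theta functions due to Cheung, Magee, Mandel and Muller \cite{CMMM}. Fei \cite{Fe}
has studied a similar pairing for general presentations of modules over finite-dimensional
algebras. For cluster monomials, Cao \cite{Ca} has related tropical $F$-polynomials to poles of
$R$-matrices. The study of these poles through the Cartan part of the $R$-matrix goes back to
Frenkel and Mukhin \cite{FM}; see also \cite{HZ} for Yangians. The splitting that we use was applied
to upper cluster algebras in \cite{BMRS}. Our proofs, however, make no use of cluster algebras or of
quiver varieties, and they are the same in all types.

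The paper is arranged as follows. Section~\ref{sect2} recalls $q$-characters (\S\ref{ss-qchar}),
their truncations (\S\ref{ss-trunc}) and the conjecture (\S\ref{ss-conj}). In Section~\ref{sect3}
we state and prove Theorem~\ref{thm1}, after discussing extremal monomials (\S\ref{ss-top}), the
Frobenius splitting (\S\ref{ss-frob}) and reciprocity (\S\ref{ss-rec}). Section~\ref{sect4} treats
real modules, and Section~\ref{sect5} non-real ones.

\section{Definitions and notation}\label{sect2}

\subsection{$q$-characters}\label{ss-qchar}

\subsubsection{Monomials}

Let $(c_{ij})_{i,j\in I}$ be the Cartan matrix of $\g$, and let $d_i$ be the smallest positive
integers for which $b_{ij}=d_ic_{ij}$ is symmetric. We write $U=U_q(\hg)$ and
$[k]=(q^k-q^{-k})/(q-q^{-1})$. All modules are finite-dimensional of type~1.

Let $\MM$ be the group of Laurent monomials in the variables $Y_{i,r}=Y_{i,q^r}$, where
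$(i,r)\in I\times\Z$. The exponent of $Y_{i,r}$ in $w\in\MM$ is denoted by $u_{i,r}(w)$. The
monomials with nonnegative exponents are called \emph{dominant}, and they form a monoid $\MM^+$.
The monomials
\[
A_{i,r}=Y_{i,r-d_i}Y_{i,r+d_i}\prod_{j\ne i}\ \prod_{k=1}^{|c_{ji}|}Y_{j,\,r+c_{ji}-1+2k}^{-1}
\]
are multiplicatively independent. Give $Y_{i,r}$ the weight $\varpi_i$, and let
$\hgt(w)\in\frac12\Z$ be the height of the weight of $w$. Thus $\hgt(A_{i,r})=1$ and
$\hgt(Y_{i,r})>0$. For a Laurent polynomial $f$, we denote by $\Newt(f)\subset\MM\otimes\R$ the
convex hull of its monomials.

\subsubsection{Simple modules}

For $m\in\MM^+$, let $L(m)$ be the simple module with highest monomial $m$, let $\chi(m)$ be its
$q$-character, and put
\[
\Pi(m)=\Newt(\chi(m)).
\]
We use the following standard facts.

\begin{itemize}
\item[(Q1)] The $q$-character map is additive and multiplicative. The $\chi(m)$ form a $\Z$-basis
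of a ring $\KK$, which is the polynomial ring in the $\chi(Y_{i,r})$ \cite{FR}.

\item[(Q2)] $m^{-1}\chi(m)$ is a polynomial in the $A_{i,r}^{-1}$ with constant term $1$. If $m^-$
denotes the monomial of the lowest weight space of $L(m)$, the map $m\mapsto m^-$ is multiplicative
\cite{FM}.

\item[(Q3)] Fix $i\in I$. Then $\KK$ lies in the ring $\KK_i$ generated by the $Y_{j,r}^{\pm1}$
with $j\ne i$ and the $Z_{i,r}=Y_{i,r}(1+A_{i,r+d_i}^{-1})$. Moreover $\chi(m)$ is a sum of terms,
each of which is the product of a Laurent monomial in the $Y_{j,r}$ $(j\ne i)$ and of polynomials
of the form
\begin{equation}\label{string}
Y_{i,r}Y_{i,r+2d_i}\cdots Y_{i,c}\,\Bigl(1+A_{i,c+d_i}^{-1}+A_{i,c+d_i}^{-1}A_{i,c-d_i}^{-1}
+\cdots+A_{i,c+d_i}^{-1}\cdots A_{i,r+d_i}^{-1}\Bigr).
\end{equation}
This comes from restriction to the $i$th copy of $U_q(\widehat{\mathfrak{sl}}_2)$; see
\cite[\S3, \S5]{FM} and \cite{CP}.

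\item[(Q4)] Let $m=Y_{i,r}Y_{i,r+2d_i}\cdots Y_{i,c}$. The \emph{Kirillov-Reshetikhin module}
$L(m)$ is real and prime. The polynomial $m^{-1}\chi(m)-1$ contains $A_{i,c+d_i}^{-1}$ and is
divisible by it \cite{N,H1}.
\end{itemize}

\subsubsection{A skew-symmetric form}

We choose a skew-symmetric bilinear form $\Omega$ on $\MM\otimes\Q$ such that
\begin{equation}\label{Omega}
\Omega(A_{i,r}^{-1},w)=u_{i,r+d_i}(w)-u_{i,r-d_i}(w),\qquad(w\in\MM).
\end{equation}
Such forms exist, because the $A_{i,r}$ are independent and (\ref{Omega}) gives the skew-symmetric
values $\Omega(A_{i,r}^{-1},A_{j,s}^{-1})=\delta_{s,r-b_{ij}}-\delta_{s,r+b_{ij}}$. For
$m,m'\in\MM^+$ put
\[
H(m,m')=\max_{w\in\Pi(m)}\Omega(w,m'),\qquad h(m,m')=H(m,m')-\Omega(m,m').
\]
The number $h(m,m')$ is a nonnegative integer, independent of the choice of $\Omega$.

\subsection{Truncations}\label{ss-trunc}

\subsubsection{Windows}

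For a finite subset $W$ of $I\times\Z$, let $\MM_W^+$ be the set of dominant monomials in the
$Y_{i,r}$ with $(i,r)\in W$, and let
\[
V=\{(i,r)\mid (i,r-d_i)\in W\mbox{ and }(i,r+d_i)\in W\}.
\]

\begin{Def}\label{def-window}
We call $W$ a \emph{window} if the following holds. Let $m\in\MM_W^+$, and let $a$ be a product of
variables $A_{i,r}^{-1}$, at least one of which has $(i,r)\notin V$. Then $u_{j,s}(ma)<0$ for some
$(j,s)\notin W$.
\end{Def}

\begin{example}\label{ex-windows}
(a) Let $\g$ be simply laced. Let $\xi\colon I\to\Z$ be a height function, that is,
$|\xi_i-\xi_j|=1$ when $c_{ij}=-1$. Then $W=\{(i,\xi_i+2k)\mid i\in I,\ 0\le k\le\ell\}$ is a
window; see the proof of \cite[Lemma 2.1]{HKLP}. The $L(m)$ with $m\in\MM_W^+$ are the simple objects
of the category $\CC_\ell$ of \cite{HL1}.

(b) For any $\g$, the set $I\times\{r_0,r_0+1,\ldots,r_1\}$ is a window. Indeed, $A_{i,r}^{-1}$ has
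exponent $-1$ at $Y_{i,r\pm d_i}$, and its other variables have spectral parameters strictly between
$r-d_i$ and $r+d_i$. So it suffices to look at a factor of $a$ with $r+d_i$ maximal or $r-d_i$
minimal. The variables split into two parity classes which do not interact, and one may keep only
one of them, as in \cite{HL2}.
\end{example}

From now on $W$ is a window with $V\neq\emptyset$. For $m\in\MM_W^+$, let $Q_m$ be the polynomial
obtained from $m^{-1}\chi(m)$ by setting $A_{i,r}^{-1}=0$ for $(i,r)\notin V$. This is the
normalized \emph{truncated $q$-character} of \cite{HL1,HL2}. We denote by $P(m)\subset\R^V$ its
Newton polytope with respect to the variables $A_{i,r}^{-1}$. It contains $0$ and lies in the
positive orthant.

\subsubsection{$g$-vectors}

Following \cite{HL2}, we attach to $m\in\MM_W^+$ its \emph{$g$-vector}
\[
g(m)=\bigl(u_{i,r+d_i}(m)-u_{i,r-d_i}(m)\bigr)_{(i,r)\in V}\in\Z^V.
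\]
If $a=\prod_{(i,r)\in V}A_{i,r}^{-e_{i,r}}$, then $\Omega(a,m)=\langle g(m),e\rangle$ for the
standard scalar product.

The set $W$ is a disjoint union of maximal strings $\{(i,r),(i,r+2d_i),\ldots,(i,c)\}$. The product
of the variables of such a string is called a \emph{frozen} monomial. We have $g(m)=0$ if and only
if $m$ is a product of frozen monomials. For each $g\in\Z^V$ there is a unique $m(g)\in\MM_W^+$ which
has $g$-vector $g$ and is divisible by no frozen monomial. Clearly $m(ng)=m(g)^n$ for $n\in\N$.

\subsection{The conjecture}\label{ss-conj}

For a finite subset $\cS$ of $\MM_W^+$, we form the Minkowski sum
\[
P(\cS)=\sum_{m\in\cS}P(m).
\]
If it has dimension $|V|$, each of its facets has a unique primitive outward normal in $\Z^V$. Let
$\cS^{(0)}\subset\MM_W^+$ be the set of highest monomials of Kirillov-Reshetikhin modules, and put
\[
\cS^{(d+1)}=\{m(g)\mid g\mbox{ is the primitive outward normal of a facet of }P(\cS^{(d)})\}.
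\]
As in \cite[Lemma 2.3]{HKLP}, each $P(\cS^{(d)})$ contains all basis vectors $\varepsilon$ of
$\R^V$, and so has dimension $|V|$. Indeed, by (Q4), $m(-\varepsilon)\in\cS^{(0)}$ and
$\varepsilon\in P(m(-\varepsilon))$. By induction $-\varepsilon$ is a facet normal at every step.

\begin{Conj}[{\cite[Conjecture 8.5]{EL}}]\label{conj}
\begin{itemize}
\item[(a)] If $m\in\cS^{(d)}$ for some $d\ge0$, then $L(m)$ is prime.
\item[(b)] If $m\in\MM_W^+$ and $L(m)$ is prime, then $m\in\cS^{(d)}$ for some $d\ge0$.
\end{itemize}
\end{Conj}

For the windows of Example~\ref{ex-windows}(a), this is the formulation of \cite[\S2.5]{HKLP}.

\section{Facets give prime modules}\label{sect3}

\subsection{Statement and example}

\begin{Thm}\label{thm1}
Let $\cS$ be a finite subset of $\MM_W^+$ such that $P(\cS)$ has dimension $|V|$. Let $g$ be the
primitive outward normal of a facet of $P(\cS)$.
\begin{itemize}
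\item[(a)] The module $L(m(g))$ is prime.
\item[(b)] More generally, if $L(m(g)^n)\cong L(m_1)\otimes L(m_2)$ for some $n\ge1$, then $m_1$ and
$m_2$ are powers of $m(g)$.
\end{itemize}
\end{Thm}

Since Kirillov-Reshetikhin modules are prime, we get:

\begin{Cor}
Conjecture~\ref{conj}(a) holds for every $\g$ and every window.
\end{Cor}

\begin{example}
Let $\g$ be of type $B_2$, with $d_1=2$ and $d_2=1$, and let
\[
W=\{(2,0),(2,2),(2,4),(1,1),(1,3),(1,5)\}.
\]
The variables indexed by $V$ are $a_1=A_{2,3}^{-1}$, $a_2=A_{2,1}^{-1}$ and $a_3=A_{1,3}^{-1}$.
Four Kirillov-Reshetikhin modules have $Q_m\ne1$:
\[
\begin{array}{ll}
Q_{Y_{2,2}}=1+a_1,\qquad & Q_{Y_{2,0}}=1+a_2+a_2a_3,\\[1mm]
Q_{Y_{1,1}}=1+a_3, & Q_{Y_{2,0}Y_{2,2}}=1+a_1+a_1a_2+a_1a_2a_3.
\end{array}
\]
The polytope $P(\cS^{(0)})$ has seven facets. The six normals
\[
(1,0,0),\quad(0,1,0),\quad(-1,1,0),\quad(-1,0,0),\quad(0,-1,0),\quad(0,0,-1)
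\]
give back Kirillov-Reshetikhin modules. The seventh one, $(0,-1,1)$, gives the prime module
$L(Y_{2,0}Y_{1,5})$.
\end{example}

\subsection{Proof of Theorem~\ref{thm1}}

We first establish three properties of the polytopes $\Pi(m)$. They hold for all simple modules and
do not involve the window.

We use the Drinfeld generators $x_{i,k}^\pm$, $h_{i,l}$, $k_i^{\pm1}$, normalized as in \cite{FR},
and the corresponding triangular decompositions $U=U^-U^0U^+=U^+U^0U^-$. The central element acts by
$1$, so the image of $U^0$ in any module is commutative. We have
\begin{equation}\label{Drinfeld}
[h_{j,l},x_{i,k}^\pm]=\pm\frac{[lb_{ij}]}{l}\,x_{i,k+l}^\pm,\qquad
[x_{i,k}^+,x_{j,l}^-]\in U^0.
\end{equation}
A module $L$ is the direct sum of the generalized eigenspaces $L_w$ of $U^0$, and $\dim L_w$ is the
coefficient of $w$ in its $q$-character. The eigenvalue of $h_{j,l}$ on $L_w$ is additive in $w$. It
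takes the values
\begin{equation}\label{eigen}
\delta_{ij}\,q^{rl}\,\frac{[ld_i]}{l}\ \mbox{ for }w=Y_{i,r},\qquad
q^{rl}\,\frac{[lb_{ij}]}{l}\ \mbox{ for }w=A_{i,r}.
\end{equation}

\subsubsection{Extremal monomials}\label{ss-top}

By an \emph{order} on $\MM$ we mean a total order compatible with multiplication. Every real linear
form on $\MM$ can be refined to an order, by breaking ties lexicographically.

\begin{Thm}\label{thm-top}
Fix an order on $\MM$. The largest monomial of $\chi(m)$ has coefficient $1$, and it determines $m$.
\end{Thm}

\begin{proof}
Let $L$ be a finite direct sum of modules $L(m)$, and let $w$ be the largest monomial of its
$q$-character. Let $\EE$ and $\EE^0$ be the images of $U$ and $U^0$ in $\End(L)$. Let $\pi\in\EE^0$ be
the projector onto $L_w$. We claim that
\begin{equation}\label{corner}
\pi\EE\pi=\pi\EE^0\pi.
\end{equation}

Let $X_i^\pm\subset\EE$ be the span of the images of the $x_{i,k}^\pm$, $k\in\Z$. By
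(\ref{Drinfeld}), the shift $x_{i,k}^\pm\mapsto x_{i,k+1}^\pm$ is a well defined automorphism
$\sigma$ of $X_i^\pm$, since it is a multiple of $\ad h_{i,1}$. Moreover $\ad h_{j,l}$ acts on
$X_i^\pm$ as $\pm[lb_{ij}]\sigma^l/l$. Decompose $X_i^\pm$ into generalized eigenspaces of $\sigma$.
By (\ref{eigen}), the summand with eigenvalue $q^r$ maps each $L_{w'}$ to $L_{w'A_{i,r}^{\pm1}}$
(compare \cite{MY}). No eigenvalue outside $q^\Z$ occurs, because all monomials of $L$ lie in $\MM$.
We call the elements of this summand \emph{letters} of sign $\pm$ and degree $A_{i,r}^{\pm1}$.

Let $\EE_n$ be the span of the products $x_1\cdots x_ky$, where $k\le n$, the $x_j$ are letters and
$y\in\EE^0$. Each summand above is stable under $\ad h_{j,l}$ and under conjugation by $k_j$. Hence
$\EE_n\EE_{n'}\subset\EE_{n+n'}$, and $\EE$ is the union of the $\EE_n$. By (\ref{Drinfeld}),
exchanging two adjacent letters of opposite signs in a word of length $n$ changes it by an element of
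$\EE_{n-2}$.

Let $x$ be a word of length $n>0$. If its degree is not $1$, then $\pi x\pi=0$. Otherwise, let $x^+$
and $x^-$ be the subwords formed by its positive and negative letters. They have degrees $\gamma$ and
$\gamma^{-1}$ with $\gamma\ne1$, and
\[
x\equiv x^-x^+\equiv x^+x^-\pmod{\EE_{n-2}}.
\]
One of $w\gamma$ and $w\gamma^{-1}$ is larger than $w$, so $x^+\pi=0$ or $x^-\pi=0$. In both cases
$\pi x\pi\in\pi\EE_{n-2}\pi$. As $\pi$ commutes with $\EE^0$, (\ref{corner}) follows by induction on
$n$.

If $L$ is simple, then $\EE=\End(L)$. So $\End(L_w)$ is commutative by (\ref{corner}), and
$\dim L_w=1$. Suppose now that $L=L(m)\oplus L(m')$, where $m\ne m'$ and both summands have largest
monomial $w$. Then $\EE=\End L(m)\times\End L(m')$, so $\pi\EE\pi=\C\times\C$. But $\EE^0$ acts by the
same character on the two lines $L(m)_w$ and $L(m')_w$. This contradicts (\ref{corner}).
\end{proof}

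\begin{Cor}\label{cor-val}
Let $f=\sum_mc_m\chi(m)$ be a finite linear combination, with coefficients in $\Q$ or in $\F_p$. If
$c_m\ne0$, then $\Pi(m)\subset\Newt(f)$.
\end{Cor}

\begin{proof}
Take a linear form $\lambda$ and refine it to an order. By Theorem~\ref{thm-top}, the largest
monomials of the $\chi(m)$ with $c_m\ne0$ are distinct and have coefficient $1$. So the largest of
them occurs in $f$. Hence the maximum of $\lambda$ on $\Newt(f)$ is at least its maximum on each of
these $\Pi(m)$.
\end{proof}

\subsubsection{Frobenius splitting}\label{ss-frob}

Let $p$ be a prime, and denote reduction modulo $p$ by a bar. Let $\varphi$ be the linear endomorphism
of $\F_p[\MM]$ which sends $w^p$ to $w$ and kills the monomials that are not $p$th powers. It
satisfies $\varphi(f^pf')=f\varphi(f')$.

\begin{Lem}\label{lem-frob}
We have $\varphi(\overline{\KK})\subset\overline{\KK}$.
\end{Lem}

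\begin{proof}
We first check that $\overline{\KK}=\bigcap_i\overline{\KK}_i$, as in \cite{FM}. The ring
$\overline{\KK}_i$ is spanned by the elements
\[
f=w\prod_rZ_{i,r}^{n_r},
\]
where $n_r\in\N$ and $w$ is a Laurent monomial in the $Y_{j,s}$ with $j\ne i$. Such an element has a
unique monomial of maximal height, namely $w\prod_rY_{i,r}^{n_r}$, and this monomial determines $f$.
So a monomial of maximal height in an element of $\bigcap_i\overline{\KK}_i$ is dominant. We can
remove it by subtracting a multiple of some $\chi(m)$. The process stops, since dominant monomials
have nonnegative height.

It remains to show that $\varphi(f)\in\overline{\KK}_i$ for $f$ as above. Using
$\varphi(f_1^pf_2)=f_1\varphi(f_2)$, we may assume that all $n_r<p$. In a monomial of $f$, the exponent
of $Y_{i,r}$ is $n_r-k_r-k_{r-2d_i}$ for some integers $0\le k_s\le n_s$. It lies strictly between $-p$
and $p$. If the monomial is a $p$th power, all these exponents therefore vanish. So $\varphi(f)$
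involves only variables $Y_{j,s}$ with $j\ne i$, and it belongs to $\overline{\KK}_i$.
\end{proof}

\begin{Thm}\label{thm-hom}
For $m\in\MM^+$ and $n\ge1$ we have $\Pi(m^n)=n\,\Pi(m)$.
\end{Thm}

\begin{proof}
We may assume that $n=p$ is prime. Since $L(m^p)$ is a composition factor of $L(m)^{\otimes p}$, we
have $\Pi(m^p)\subset p\,\Pi(m)$. Write
\[
\chi(m)^p=\chi(m^p)+f,
\]
where $f\in\KK$ has only monomials of height less than $p\hgt(m)$. Reducing modulo $p$ and applying
$\varphi$, we get
\[
\varphi\bigl(\overline{\chi(m^p)}\bigr)=\overline{\chi(m)}-\varphi(\overline f).
\]
By Lemma~\ref{lem-frob}, $\varphi(\overline f)$ is a linear combination of the $\overline{\chi(m')}$.
Its monomials have height less than $\hgt(m)$, so by Corollary~\ref{cor-val} this combination does not
involve $\overline{\chi(m)}$. Thus $\overline{\chi(m)}$ has coefficient $1$ in the left-hand side.
Using Corollary~\ref{cor-val} again, we obtain
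\[
\Pi(m)\subset\Newt\varphi\bigl(\overline{\chi(m^p)}\bigr)\subset\tfrac1p\,\Pi(m^p).\qedhere
\]
\end{proof}

\subsubsection{Reciprocity}\label{ss-rec}

\begin{Thm}\label{thm-rec}
For all $m,m'\in\MM^+$ we have
\[
H(m,m')=\max_{w\in\Pi(m)}\Omega(w,m')=\max_{w'\in\Pi(m')}\Omega(m^-,w').
\]
\end{Thm}

Put $L=L(m)$ and $L'=L(m')$. Let $v\in L$ and $v'\in L'$ be highest weight vectors, and let $v^-\in L$
be a lowest weight vector. Write $L'=\C v'\oplus L'_<$ and $L=\C v^-\oplus L_>$, where $L'_<$ and
$L_>$ are sums of weight spaces.

Let $U_\beta$ be the component of $U$ of degree $\beta$ in the root lattice of $\g$. We take the
coproduct $\Delta$ used in \cite{FR,FH}, and we recall three facts from \cite{KT,D}; see also
\cite[\S6]{FM} and \cite[\S7]{FH}.

\begin{itemize}
\item[(R1)] We have $\Delta(U^0U^+)\subset\sum_{\beta\ge0}U\otimes U_\beta$ and
$\Delta(U^-U^0)\subset\sum_{\beta\ge0}U_{-\beta}\otimes U$.

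\item[(R2)] Let $L(z)$ be the spectral shift of $L$ by $z$. The universal $R$-matrix acts on
$L(z)\otimes L'$ as a power series $\RR^+(z)\RR^0(z)\RR^-(z)$. Here $\RR^\pm(z)-1$ is a sum of terms in
$U_{\pm\beta}\otimes U_{\mp\beta}$ with $\beta>0$, and
\[
\RR^0(z)=\kappa\,\exp\Bigl(-(q-q^{-1})\sum_{k>0}kz^k\sum_{i,j}\widetilde B_{ij}(k)\,
h_{i,k}\otimes h_{j,-k}\Bigr).
\]
The matrix $\widetilde B(k)$ is the inverse of $([kb_{ij}])_{i,j}$, and $\kappa$ acts by
$q^{-(\lambda,\mu)}$ on a product of vectors of weights $\lambda$ and $\mu$.

\item[(R3)] After composing with the flip and dividing by a scalar series, this operator becomes a
homomorphism $\check R(z)\colon L(z)\otimes L'\to L'\otimes L(z)$ which sends $v\otimes v'$ to
$v'\otimes v$ and depends rationally on $z$.
\end{itemize}

By the \emph{pole order} of a nonzero rational function we mean minus its valuation at $z=1$. For a
matrix we take the largest pole order of an entry. Let $o(m,m')\ge0$ be the pole order of
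$\check R(z)$.

A linear map $f\colon L\otimes L'\to L'\otimes L$ has two \emph{blocks} $T\in\End(L)$ and
$T'\in\End(L')$, defined by
\[
f(u\otimes v')\in v'\otimes Tu+L'_<\otimes L,\qquad
f(v^-\otimes u')\in T'u'\otimes v^-+L'\otimes L_>.
\]
Let $T(z)$ and $T'(z)$ be the blocks of $\check R(z)$.

\begin{Lem}\label{lem-blocks}
Both $T(z)$ and $T'(z)$ have pole order $o(m,m')$.
\end{Lem}

\begin{proof}
The value of $(z-1)^{o(m,m')}\check R(z)$ at $z=1$ is a nonzero homomorphism $f$. We must show that
its blocks are nonzero.

The subspace $L\otimes v'$ generates $L\otimes L'$. Indeed, a homomorphism $L\otimes L'\to N$ which
kills it corresponds by duality to a homomorphism with source $L'$ which kills $v'$, and so it is zero.
By (R1), this subspace is stable under $U^0U^+$. Hence $L\otimes L'=U^-(L\otimes v')$. Also by (R1),
$L'_<\otimes L$ is stable under $U^-$.

If the first block of $f$ were zero, the image $N$ of $f$ would thus lie in $L'_<\otimes L$. The adjoint
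homomorphism $N\otimes L^*\to L'$ would have its image in $L'_<$, so it would vanish, and $N=0$. This
is a contradiction.

The second block is treated in the same way. The subspace $v^-\otimes L'$ generates $L\otimes L'$ and
is stable under $U^-U^0$, while $L'\otimes L_>$ is stable under $U^+$.
\end{proof}

\begin{Lem}\label{lem-eigen}
\begin{itemize}
\item[(i)] $T(z)$ preserves each $L_w$ and has a single eigenvalue on it. This eigenvalue is rational,
of pole order $\Omega(w,m')-\Omega(m,m')$.
\item[(ii)] $T'(z)$ preserves each $L'_{w'}$ and has a single eigenvalue on it. This eigenvalue is
rational, of pole order $\Omega(m^-,w')-\Omega(m,m')$.
\item[(iii)] Replacing $m'$ by $(m')^n$ replaces $T(z)$ by $T(z)^n$. Replacing $m$ by $m^n$ replaces
$T'(z)$ by $T'(z)^n$.
\end{itemize}
\end{Lem}

\begin{proof}
The operator $\RR^0(z)$ preserves $L_w\otimes L'_{w'}$ and has a single eigenvalue $\rho(w,w')$ on it.
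This is a power series in $z$ which is multiplicative in $w$ and in $w'$. By (\ref{eigen}) we have, up
to nonzero constants,
\[
\rho(A_{i,r}^{-1},Y_{j,s})=\Bigl(\frac{1-q^{r-s-d_i}z}{1-q^{r-s+d_i}z}\Bigr)^{\delta_{ij}},\qquad
\rho(Y_{j,s},A_{i,r}^{-1})=\Bigl(\frac{1-q^{s-r-d_i}z}{1-q^{s-r+d_i}z}\Bigr)^{\delta_{ij}}.
\]
Comparing with (\ref{Omega}), we see that $\rho(w,w')$ is rational of pole order $\Omega(w,w')$
whenever $w$ or $w'$ is a Laurent monomial in the $A_{i,r}$.

The factor $\RR^-(z)$ fixes the vectors $u\otimes v'$ and $v^-\otimes u'$. The factor $\RR^+(z)$ does
not contribute to the blocks, because $\RR^+(z)-1$ raises the weight in $L$ and lowers it in $L'$.
Hence $T(z)$ and $T'(z)$ are the restrictions of $\RR^0(z)/\rho(m,m')$ to $L\otimes v'$ and to
$v^-\otimes L'$. Their eigenvalues are $\rho(w/m,m')$ and $\rho(m^-/m,m')\,\rho(m^-,w'/m')$, which
gives (i) and (ii). Assertion (iii) follows from the exponential form of $\RR^0(z)$ and from
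$(m^n)^-=(m^-)^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rec}]
Put $h'(m,m')=\max_{w'\in\Pi(m')}\Omega(m^-,w')-\Omega(m,m')$. We have to prove that $h=h'$. By
Lemma~\ref{lem-eigen}, $h(m,m')$ and $h'(m,m')$ are the largest pole orders of the eigenvalues of
$T(z)$ and of $T'(z)$. Lemma~\ref{lem-blocks} then gives
\begin{equation}\label{lower}
o(m,m')\ge h(m,m'),\qquad o(m,m')\ge h'(m,m').
\end{equation}
The characteristic polynomial of $(z-1)^{h(m,m')}T(z)$ has coefficients regular at $z=1$. By the
Cayley-Hamilton theorem, the powers of this matrix have bounded pole order. The same applies to
$(z-1)^{h'(m,m')}T'(z)$. So by Lemmas~\ref{lem-blocks} and~\ref{lem-eigen}(iii), there is a constant
$c$ such that for all $n\ge1$,
\begin{equation}\label{upper}
o(m,(m')^n)\le n\,h(m,m')+c,\qquad o(m^n,m')\le n\,h'(m,m')+c.
\end{equation}
By Theorem~\ref{thm-hom}, $h(m^n,m')=n\,h(m,m')$ and $h'(m,(m')^n)=n\,h'(m,m')$. Applying (\ref{lower})
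to the pairs $(m^n,m')$ and $(m,(m')^n)$ and combining with (\ref{upper}), we find
\[
n\,h(m,m')\le n\,h'(m,m')+c,\qquad n\,h'(m,m')\le n\,h(m,m')+c.
\]
We conclude by letting $n$ tend to infinity.
\end{proof}

\subsubsection{Proof of the theorem}

We now return to the window $W$. The next lemma says that $h$ can be computed from truncated
$q$-characters.

\begin{Lem}\label{lem-trunc}
For $m,m'\in\MM_W^+$ we have $h(m,m')=\max_{e\in P(m)}\langle g(m'),e\rangle$.
\end{Lem}

\begin{proof}
Among the monomials of $\chi(m)$ which maximize $\Omega(\,\cdot\,,m')$, choose one, say $w$, of
maximal height. It is enough to show that $w/m$ involves only variables $A_{i,r}^{-1}$ with
$(i,r)\in V$. If not, then $u_{i,s}(w)<0$ for some $(i,s)\notin W$, by Definition~\ref{def-window}.

Write $\chi(m)$ as in (Q3) for this $i$. Then $w$ occurs in one of the terms, and one of the factors
(\ref{string}) of that term contributes to $w$ a monomial with negative exponent at $Y_{i,s}$. This
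monomial has the form
\[
Y_{i,r}Y_{i,r+2d_i}\cdots Y_{i,c}\;A_{i,c+d_i}^{-1}A_{i,c-d_i}^{-1}\cdots A_{i,t+d_i}^{-1},
\]
where $s\in\{t+2d_i,t+4d_i,\ldots,c+2d_i\}$. Multiplying it by
$a=A_{i,t+d_i}A_{i,t+3d_i}\cdots A_{i,s-d_i}$ gives another monomial of the same factor. So $wa$ occurs
in $\chi(m)$. By (\ref{Omega}),
\[
\Omega(a,m')=u_{i,t}(m')-u_{i,s}(m')=u_{i,t}(m')\ge0.
\]
Thus $wa$ is also a maximizer, and it has greater height than $w$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Suppose that $L(m(g)^n)\cong L(m_1)\otimes L(m_2)$. Then $m_1m_2=m(g)^n$. So $m_1$ and $m_2$ belong to
$\MM_W^+$, and their $g$-vectors satisfy $g_1+g_2=ng$.

We have $\Pi(m_1m_2)=\Pi(m_1)+\Pi(m_2)$. By Theorem~\ref{thm-rec}, it follows that
\[
h(m,m_1m_2)=h(m,m_1)+h(m,m_2),\qquad(m\in\MM^+).
\]
Summing over $m\in\cS$ and using Lemma~\ref{lem-trunc}, we get
\[
\max_{e\in P(\cS)}\langle g_1+g_2,e\rangle
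=\max_{e\in P(\cS)}\langle g_1,e\rangle+\max_{e\in P(\cS)}\langle g_2,e\rangle.
\]
Hence every point of the facet with normal $g$ maximizes both $g_1$ and $g_2$. The normal cone of this
facet is $\R_{\ge0}\,g$, and $g$ is primitive. So $g_k=n_kg$ with $n_k\in\N$ for $k=1,2$. No frozen
monomial divides $m_k$, since none divides $m(g)^n$. Therefore $m_k=m(g_k)=m(g)^{n_k}$, which proves
(b). For $n=1$, one of the $n_k$ is zero, which proves (a).
\end{proof}

\section{Real prime modules come from facets}\label{sect4}

\subsection{Statement}

\begin{Thm}\label{thm2}
Let $m\in\MM_W^+$ be such that $L(m)$ is real and prime and $g(m)\ne0$. For $j\ge1$, put
\[
m_*=m^j\,m(-1,\ldots,-1).
\]
If $j$ is large enough, $g(m)$ is the primitive outward normal of a facet of
$P(\cS^{(0)}\cup\{m_*\})$.
\end{Thm}

Together with Theorem~\ref{thm1}, this gives the following criterion.

\begin{Cor}
Let $g\in\Z^V$ be nonzero, and assume that $L(m(g))$ is real. Then $L(m(g))$ is prime if and only if
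$g$ is the primitive outward normal of a facet of some $P(\cS)$ of dimension $|V|$.
\end{Cor}

\begin{remark}
We do not assume that the class of $L(m)$ is a cluster variable. The definition of $m_*$ imitates the
completion of a $\tau$-rigid object to a $\tau$-tilting pair \cite{AIR}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm2}}

\subsubsection{The polytope of a real module}

\begin{Lem}\label{lem-real}
Let $L(m)$ be real.
\begin{itemize}
\item[(i)] We have $\Omega(w,m)<0$ for every $w\in\Pi(m)$ other than $m$. In particular
$H(m,m)=h(m,m)=0$.
\item[(ii)] For every $m'\in\MM^+$, we have $h(m^jm',m)=0$ when $j$ is large enough.
\end{itemize}
\end{Lem}

\begin{proof}
Take $L'=L=L(m)$ in \S\ref{ss-rec}. Since $L\otimes L$ is simple, the value of
$(z-1)^{o(m,m)}\check R(z)$ at $z=1$ is a nonzero scalar. Applying it to $v\otimes v$ shows that
$o(m,m)=0$ and $\check R(1)=\mathrm{id}$. So $T(1)$ and $T'(1)$ are the projectors onto the highest and
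the lowest weight space. On the other weight spaces, the eigenvalues of $T(z)$ and $T'(z)$ therefore
vanish at $z=1$. By Lemma~\ref{lem-eigen}, this proves (i), and it shows that $m^-$ is the only point
of $\Pi(m)$ maximizing $\Omega(m^-,\,\cdot\,)$.

Let $m''=m^jm'$. For large $j$, the point $m^-$ also maximizes $\Omega((m'')^-,\,\cdot\,)$ on $\Pi(m)$.
Theorem~\ref{thm-rec} then gives
\[
h(m'',m)=\Omega((m'')^-,m^-)-\Omega(m'',m).
\]
By Lemma~\ref{lem-eigen}(ii), this is the pole order of the scalar by which the matrix $\check R(z)$ of
the pair $(m'',m)$ acts on the product of the lowest weight vectors. That scalar is a nonzero constant.
Indeed, $\check R(z)$ is $U_q(\g)$-linear, and this vector lies in the $U_q(\g)$-submodule generated by
the product of the highest weight vectors. Hence $h(m'',m)=0$.
\end{proof}

\begin{Lem}\label{lem-irr}
If $L(m)$ is real and prime, then $\chi(m)$ is an irreducible element of $\KK$.
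\end{Lem}

\begin{proof}
Suppose that $\chi(m)=f_1f_2$ with $f_k\in\KK$ and $f_k\ne\pm1$. Choose an order refining the height,
and let $m_k$ be the largest monomial of $f_k$. It is dominant and has coefficient $\pm1$, and
$\chi(m_k)$ occurs in the expansion of $f_k$. Moreover $m_1m_2=m$, and $m_k\ne1$ since $f_k\ne\pm1$.

Let $L(m')$ be a composition factor of $L(m_1)\otimes L(m_2)$. By Corollary~\ref{cor-val},
\[
\Pi(m')\subset\Pi(m_1)+\Pi(m_2)\subset\Newt(f_1)+\Newt(f_2)=\Pi(m).
\]
Using Theorem~\ref{thm-rec} for the second inequality, we deduce that
\[
-\Omega(m',m)=\Omega(m,m')\le H(m,m')\le H(m,m)=0.
\]
As $m'\in\Pi(m)$, Lemma~\ref{lem-real}(i) forces $m'=m$. This composition factor has multiplicity one,
so $L(m)\cong L(m_1)\otimes L(m_2)$. This contradicts primality.
\end{proof}

\subsubsection{Proof of the theorem}

Let $m$ be as in Theorem~\ref{thm2}, and put $g=g(m)$. By Lemma~\ref{lem-real}(ii), we have
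$h(m_*,m)=0$ for all large $j$. We fix such a $j$. Let us say that $m'\in\MM_W^+$ is \emph{adapted} if
\[
h(m',m)=0\qquad\mbox{and}\qquad h(m_*,m')=0.
\]
The monomial $m$ is adapted. So is every frozen monomial $m'$, by Lemma~\ref{lem-trunc}: we have
$g(m')=0$, and $P(m')=\{0\}$ by (Q4).

\begin{Lem}\label{lem-adapted}
If $m_1,\ldots,m_s$ are adapted, then $L(m_1)\otimes\cdots\otimes L(m_s)$ is simple.
\end{Lem}

\begin{proof}
Let $L(m')$ be a composition factor, and write $m'=m_1\cdots m_s\,a$, where $a$ is a product of
variables $A_{i,r}^{-1}$. Since $m'$ is dominant, Definition~\ref{def-window} shows that $a$ involves
only indices in $V$. Its exponent vector $e\in\N^V$ then belongs to $P(m_1)+\cdots+P(m_s)$. As
$h(m_k,m)=0$ for all $k$, we get $\langle g,e\rangle\le0$.

We have $\Pi(m')\subset\Pi(m_1)+\cdots+\Pi(m_s)$. So Theorem~\ref{thm-rec} and the equalities
$h(m_*,m_k)=0$ give
\[
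\Omega(m_*,m')\le H(m_*,m')\le\sum_kH(m_*,m_k)=\Omega(m_*,m_1\cdots m_s).
\]
This means that $\Omega(a,m_*)\ge0$. But
\[
\Omega(a,m_*)=\langle g(m_*),e\rangle=j\,\langle g,e\rangle-\sum_{(i,r)\in V}e_{i,r}.
\]
Hence $e=0$. The only composition factor is thus $L(m_1\cdots m_s)$, which has multiplicity one.
\end{proof}

By Lemma~\ref{lem-trunc}, the maximum of $g$ on $P(m_*)$ is $0$. Let $\Phi$ be the face on which it is
attained. Then $0\in\Phi$. We claim that every $g'\in\Z^V$ orthogonal to $\Phi$ belongs to $\Z g$.

Put $m_\pm=m^k\,m(\pm g')$. For large $k$, we have $h(m_\pm,m)=0$ by Lemma~\ref{lem-real}(ii). Also for
large $k$, the maximum of $g(m_\pm)=kg\pm g'$ on $P(m_*)$ is attained on $\Phi$, where this form
vanishes. So $h(m_*,m_\pm)=0$, and $m_+$ and $m_-$ are adapted.

The monomial $m(g')\,m(-g')$ has $g$-vector $0$, so it is a product $F_1\cdots F_t$ of frozen
monomials. Applying Lemma~\ref{lem-adapted} twice, we obtain
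\[
\chi(m_+)\,\chi(m_-)=\chi(m^{2k}F_1\cdots F_t)=\chi(m)^{2k}\,\chi(F_1)\cdots\chi(F_t).
\]
The ring $\KK$ is factorial by (Q1). The factors on the right are irreducible by Lemma~\ref{lem-irr} and
(Q4). Therefore $m_+$ is the product of a power of $m$ and of frozen monomials. Taking $g$-vectors, we
get $kg+g'\in\Z g$, which proves the claim.

The claim shows that $g$ is primitive and that $\Phi$ has dimension $|V|-1$. The polytope
$P(\cS^{(0)}\cup\{m_*\})$ has dimension $|V|$, and its face maximizing $g$ contains a translate of
$\Phi$. Since $g\ne0$, this face is a facet. Theorem~\ref{thm2} is proved.\qed

\section{Non-real modules}\label{sect5}

Theorem~\ref{thm1}(b) also decides the second half of Conjecture~\ref{conj}.

\begin{Prop}\label{prop-fail}
Suppose that $L(m)$ is not real for some $m\in\MM_W^+$. Then Conjecture~\ref{conj}(b) is false for $W$.
\end{Prop}

\begin{proof}
By \cite{H2}, a tensor product of simple modules is simple if and only if the product of any two of its
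factors is simple. So if a simple module is a tensor product of real modules, it is real. Replacing
$L(m)$ by one of its prime factors, we may therefore assume that it is prime and not real.

If $m$ belongs to no $\cS^{(d)}$, we are done. Otherwise $m\in\cS^{(d)}$ with $d\ge1$, because
Kirillov-Reshetikhin modules are real. Then $m=m(g)$ for a primitive facet normal $g$. By
Theorem~\ref{thm1}(b), the only possible non-trivial factorization of $L(m^2)$ is $L(m)\otimes L(m)$,
which is not simple. Hence $L(m^2)$ is prime. It is not a Kirillov-Reshetikhin module, and its
$g$-vector $2g$ is not primitive. So $m^2$ belongs to no $\cS^{(d)}$.
\end{proof}

\begin{example}
By \cite[Theorem B]{HKLP}, the categories $\CC_5$ in type $A_2$ and $\CC_2$ in type $D_4$, with the
height functions chosen there, contain non-real simple modules. So Conjecture~\ref{conj}(b) fails for
these two categories, and for all larger values of $\ell$.
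\end{example}

\begin{remark}
Theorem~\ref{thm2} uses the auxiliary module $L(m_*)$, which need not occur in the recursion. We do not
know whether the recursion itself reaches every real prime module outside finite cluster type.
\end{remark}

\begin{thebibliography}{CMMM}
\footnotesize

\bibitem[\bf AIR]{AIR} {\sc T. Adachi, O. Iyama, I. Reiten},
\emph{$\tau$-tilting theory}, Compos. Math. {\bf 150} (2014), 415--452.

\bibitem[\bf BMRS]{BMRS} {\sc A. Benito, G. Muller, J. Rajchgot, K. E. Smith},
\emph{Singularities of locally acyclic cluster algebras}, Algebra Number Theory {\bf 9} (2015), 913--936.

\bibitem[\bf Ca]{Ca} {\sc P. Cao},
\emph{$F$-invariant in cluster algebras}, arXiv:2306.11438.

\bibitem[\bf CP]{CP} {\sc V. Chari, A. Pressley},
\emph{Quantum affine algebras}, Comm. Math. Phys. {\bf 142} (1991), 261--283.

\bibitem[\bf CMMM]{CMMM} {\sc M.-W. Cheung, T. Magee, T. Mandel, G. Muller},
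\emph{Valuative independence and cluster theta reciprocity}, arXiv:2505.09585.

\bibitem[\bf D]{D} {\sc I. Damiani},
\emph{La $R$-matrice pour les alg\`ebres quantiques de type affine non tordu},
Ann. Sci. \'Ecole Norm. Sup. {\bf 31} (1998), 493--523.

\bibitem[\bf EL]{EL} {\sc N. Early, J.-R. Li},
\emph{Tropical geometry, quantum affine algebras, and scattering amplitudes}, arXiv:2303.05618.

\bibitem[\bf Fe]{Fe} {\sc J. Fei},
\emph{Tropical $F$-polynomials \& general presentations}, J. London Math. Soc. {\bf 107} (2023), 2079--2120.

\bibitem[\bf FH]{FH} {\sc E. Frenkel, D. Hernandez},
\emph{Baxter's relations and spectra of quantum integrable models}, Duke Math. J. {\bf 164} (2015), 2407--2460.

\bibitem[\bf FM]{FM} {\sc E. Frenkel, E. Mukhin},
\emph{Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras},
Comm. Math. Phys. {\bf 216} (2001), 23--57.

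\bibitem[\bf FR]{FR} {\sc E. Frenkel, N. Reshetikhin},
\emph{The $q$-characters of representations of quantum affine algebras and deformations of $W$-algebras},
Contemp. Math. {\bf 248} (1999), 163--205.

\bibitem[\bf HKLP]{HKLP} {\sc I. Habib, D. Kus, J.-R. Li, T. Prze\'zdziecki},
\emph{Newton polytopes and prime modules of quantum affine algebras}, arXiv:2612.01476.

\bibitem[\bf H1]{H1} {\sc D. Hernandez},
\emph{The Kirillov-Reshetikhin conjecture and solutions of $T$-systems},
J. Reine Angew. Math. {\bf 596} (2006), 63--87.

\bibitem[\bf H2]{H2} {\sc D. Hernandez},
\emph{Simple tensor products}, Invent. Math. {\bf 181} (2010), 649--675.

\bibitem[\bf HL1]{HL1} {\sc D. Hernandez, B. Leclerc},
\emph{Cluster algebras and quantum affine algebras}, Duke Math. J. {\bf 154} (2010), 265--341.

\bibitem[\bf HL2]{HL2} {\sc D. Hernandez, B. Leclerc},
\emph{A cluster algebra approach to $q$-characters of Kirillov-Reshetikhin modules},
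J. Eur. Math. Soc. {\bf 18} (2016), 1113--1159.

\bibitem[\bf HZ]{HZ} {\sc D. Hernandez, H. Zhang},
\emph{Shifted Yangians and polynomial $R$-matrices}, Publ. Res. Inst. Math. Sci. {\bf 60} (2024), 1--69.

\bibitem[\bf KKOP]{KKOP} {\sc M. Kashiwara, M. Kim, S.-j. Oh, E. Park},
\emph{Monoidal categorification and quantum affine algebras II}, Invent. Math. {\bf 236} (2024), 837--924.

\bibitem[\bf KT]{KT} {\sc S. Khoroshkin, V. Tolstoy},
\emph{The universal $R$-matrix for quantum untwisted affine Lie algebras},
Funct. Anal. Appl. {\bf 26} (1992), 69--71.

\bibitem[\bf Le]{Le} {\sc B. Leclerc},
\emph{Imaginary vectors in the dual canonical basis of $U_q(\mathfrak n)$},
Transform. Groups {\bf 8} (2003), 95--104.

\bibitem[\bf MY]{MY} {\sc E. Mukhin, C. A. S. Young},
\emph{Affinization of category $\mathcal O$ for quantum groups},
Trans. Amer. Math. Soc. {\bf 366} (2014), 4815--4847.

\bibitem[\bf N]{N} {\sc H. Nakajima},
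\emph{$t$-analogs of $q$-characters of Kirillov-Reshetikhin modules of quantum affine algebras},
Represent. Theory {\bf 7} (2003), 259--274.

\bibitem[\bf Q]{Q} {\sc F. Qin},
\emph{Triangular bases in quantum cluster algebras and monoidal categorification conjectures},
Duke Math. J. {\bf 166} (2017), 2337--2442.

\end{thebibliography}
\end{document}
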